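\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\X}{{\mathcal X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\et}{{\mathrm{et}}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\reg}{\operatorname{reg}}

\title[Regulators and the kernel of the reciprocity map]
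{On regulators and the kernel of the reciprocity map for varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a $p$-adic field $K$. We show that the
\'etale regulator on a higher Chow group of $X$ vanishes whenever each irreducible
factor of the relevant cohomology group depends on more parameters than a certain one
of its Hodge numbers. The inequality cannot be weakened. As a consequence, the kernel of
the reciprocity map has infinite torsion if a simple factor of the Albanese variety has
transcendence degree larger than its dimension. We compute this torsion for all curves
of genus $g\geq2$ and transcendence degree at least $2g-1$, and show that it can be
equally large in transcendence degree one. The main ingredient is an argument of
Ax--Schanuel type.
\end{abstract}

\maketitle

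\section{Introduction}
Fix a finite extension $K$ of $\Q_p$, and a smooth, projective, geometrically connected
variety $X$ of dimension $d-1$ over $K$. Class field theory describes the abelian
coverings of $X$ by means of the reciprocity map
$$\rho: SK_1(X)\simeq H^{2d-1}_\M(X,\Z(d))\longrightarrow \pi_1^{ab}(X).$$
For curves, S.~Saito \cite{Saito} proved that the kernel of $\rho$ is divisible. In higher
dimension, Jannsen--Saito \cite{JS} and Forr\'e \cite{Forre} showed that it is divisible
away from $p$ up to a finite group, and Yoshida \cite{Yoshida} determined the rank of
the geometric part of $\pi_1^{ab}(X)$; see \cite{Luders} for a recent survey.
Geisser and Morin \cite{GM1,GM2} replaced $SK_1(X)$ by a locally compact group
$H^{2d-1}_{ar}(X,\Z(d))$ and obtained, under assumptions on a model of $X$, an
isomorphism onto an integral form of $\pi_1^{ab}(X)$. The kernel of $\rho$ is what is
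lost in passing from motivic cohomology to their theory, and the second half of
\cite{GM2} studies its torsion. For curves, this torsion is expressed in
\cite[Thm.\ 6.1]{GM2} through the cokernel of a regulator map on $H^2(X,\Z(2))$.

This regulator is understood in two opposite situations. Asakura \cite{Asakura} showed
that it is rationally surjective for Tate curves over subfields of cyclotomic
extensions of $\Q_p$. On the other hand, Collino \cite{Collino} and Green--Griffiths
\cite{GG} proved a vanishing theorem for the general complex curve of genus $g\geq 2$,
and Asakura--Saito \cite{AS} used it to find infinite torsion in $SK_1(X)$ when the
$3g-3$ moduli of $X$ are algebraically independent. Vanishing theorems of this kind,
including Nori's \cite{Nori}, rest on infinitesimal computations which are specific to
the family in question.

We show that a count of parameters suffices, for all varieties and all higher Chow
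groups. Let $V$ be the image of an algebraic correspondence on $H^j(X)$, for instance
all of $H^j(X)$. If we spread $X$ out over a variety defined over a number field, then
$V$ becomes a variation of Hodge structure. We call the irreducible summands $\WW$ of
this variation, over a sufficiently large finite cover, the \emph{factors} of $V$, and
we write $m(\WW)$ for the generic rank of the period map of $\WW$.

\begin{thm}[Thm.\ \ref{vanishing}]\label{introA}
Let $j\leq 2n-2$, and assume that $m(\WW)>h^{n-1,\,j-n+1}(\WW)$ for every factor $\WW$
of $V$. Then for every prime $\ell$, including $\ell=p$, the regulator
$$H^{j+1}_\M(X,\Z(n))\longrightarrow H^1(K,V\otimes\Q_\ell(n))$$
is zero.
\end{thm}

By Asakura's theorem, a Tate curve with transcendental $j$-invariant shows that the
strict inequality is needed.

For a curve or abelian variety $Y$ over $K$ or $\bar K$, let $\td(Y)$ be the least
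transcendence degree over $\Q$ of a field of definition of $Y_{\bar K}$. Applying the
theorem in the twist $n=d$, we obtain:

\begin{cor}[Cor.\ \ref{sk1}]
Let $A$ be a quotient of dimension $g$ of the Albanese variety of $X$, and let $r$ be
the dimension of the maximal split torus in the special fiber of its N\'eron model. If
$\td(B)>\dim B$ for every simple factor $B$ of $A_{\bar K}$, then the kernel of $\rho$
contains a subgroup isomorphic to
$$(\Q/\Z)^r\oplus(\Q_p/\Z_p)^{2g[K:\Q_p]}.$$
\end{cor}

Theorem \ref{torsion} gives the corresponding statement for the groups
$H^{2d-i}_\M(X,\Z(d))$. In the last section we turn to curves, where the lower bound
becomes an equality.

\begin{thm}[Thms.\ \ref{curves} and \ref{tdone}]
Let $X$ be a curve of genus $g\geq 2$, and let $r$ be as above for its Jacobian. If
$\td(X)\geq 2g-1$, then $\Tor SK_1(X)\simeq H^2_\et(X,\Q/\Z(2))$ and
$$\Tor(\ker\rho)\simeq(\Q/\Z)^r\oplus(\Q_p/\Z_p)^{2g[K:\Q_p]}.$$
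Moreover, for every $K$ and every $g\geq 2$ there is a curve of genus $g$ with good
reduction and $\td(X)=1$ which satisfies the same conclusion.
\end{thm}

The bound $2g-1$ is optimal for every $g$ (Remark \ref{sharp}). These results do not
determine the torsion in all cases. In particular, we prove nothing about varieties
defined over $\bar\Q$.

The reduction of Theorem \ref{introA} to a statement about the base of a family follows
\cite{AS}. That statement is Theorem \ref{hodge}, and it is the new step. Its proof
uses the method of Ax \cite{Ax}, in the form given to it by Bl\'azquez-Sanz, Casale,
Freitag and Nagloo \cite{BCFN}. Functional transcendence has been used in a related way
to compute the rank of Betti maps in weight $-1$ by Andr\'e--Corvaja--Zannier
\cite{ACZ} and Gao--Zhang \cite{GZ}.

\section{Review of regulators and variations of Hodge structure}
We fix an embedding $\bar K\subset\C$, and write $G_K$ for the Galois group of $K$ and
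$H^j(X)$ for $H^j(X(\C),\Q)$. For a subspace $V\subseteq H^j(X)$ we regard
$V_\ell=V\otimes\Q_\ell$ as a subspace of $H^j_\et(X_{\bar K},\Q_\ell)$. Cohomology with
$\ell$-adic coefficients is continuous cohomology \cite{Jannsen}. In this section and
the next, $K$ could be any subfield of $\C$.

\subsection{Regulators}
The group $H^a_\M(Y,\Z(n))$ of a smooth variety $Y$ over a subfield of $\C$ has cycle
maps to $\ell$-adic and to singular cohomology. They are compatible with pull-backs,
products and the comparison isomorphism. The second one factors through
Deligne--Beilinson cohomology \cite{Bloch}, so it takes values in
$$H^a(Y(\C),\Q(n))\cap F^nH^a(Y(\C),\C).$$
In particular, each cycle class comes from the algebraic hypercohomology group
$\mathbb H^a(Y_\C,\Omega^{\geq n})$. If $Y$ is projective and $a<2n$, the displayed
intersection is zero. Hence for $j\leq 2n-2$ the Hochschild--Serre spectral sequence
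defines a map
$$\reg_\ell:H^{j+1}_\M(X,\Z(n))\longrightarrow H^1(K,H^j(X)_\ell(n)).$$

\begin{defn}
A \emph{piece} of $H^j(X)$ is a subspace $V=\gamma H^j(X)$, together with the
correspondence $\gamma\in CH^{d-1}(X\times X)_\Q$ defining it. We write
$\reg_{V,\ell}=\gamma\circ\reg_\ell$ for the resulting map to $H^1(K,V_\ell(n))$.
\end{defn}

\subsection{The factors of a piece}
By a \emph{variation} on a smooth connected complex variety $S$ we mean a rational
subvariation of Hodge structure $\VV$ of some $R^j\pi_*\Q(n)$, where $\pi$ is smooth and
projective. It is polarizable, and its monodromy preserves a lattice. Since the
Gauss--Manin connection is regular, the associated flat bundle $(\V,\nabla)$, its Hodge
filtration, and all morphisms of variations are algebraic \cite{Deligne70}. We use the
following theorems, see \cite[\S 4.1, \S 4.2]{Deligne71} and \cite[\S 7]{Schmid}.
\begin{itemize}
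\item[(H1)] A variation is a direct sum of irreducible variations, and its monodromy
representation is semisimple.
\item[(H2)] The monodromy invariants form a subvariation with constant Hodge
filtration.
\end{itemize}
We also use that for a dominant morphism of smooth connected complex varieties, the
image of the map on fundamental groups has finite index. We write $m(\VV)$ for the
generic rank of the differential of the period map of $\VV$.

A \emph{spread} of $(X,V)$ is a smooth projective morphism $\pi:\X\to S$, where $S$ is a
smooth, affine, geometrically connected variety over a number field $k_0$, together
with an embedding of $k_0(S)$ into $K$, an isomorphism $\X_K\simeq X$, and an extension
of $\gamma$ over $S$. Any two spreads are dominated by a third, and any element of the
motivic cohomology of $X$ extends to some spread. On $S_\C=S\times_{k_0}\C$ we obtain a
variation $\VV\subseteq R^j\pi_*\Q$, whose fiber at the point $k_0(S)\subset\C$ is $V$.
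Moreover, $V_\ell$ is a representation of $\pi_1(S)$.

\begin{defn}
Let $S_1\to S_\C$ be a connected finite \'etale cover over which the Zariski closure of
the monodromy group of $\VV$ is connected. The \emph{factors} of $V$ are the irreducible
subvariations of $\VV|_{S_1}$.
\end{defn}

A dominant base change $S_2\to S_1$ changes neither the Zariski closure of the monodromy
nor the ranks of period maps. Moreover, a sub-local system which is a sub-Hodge
structure at a dense set of points is one everywhere. Thus the factors stay
irreducible, and their Hodge numbers and the integers $m(\WW)$ are independent of all
choices.

\begin{example}\label{weightone}
Let $A$ be a quotient of the Albanese variety of $X$. Every endomorphism of the Albanese
variety is induced by a correspondence with rational coefficients, so $H^1(A)$ is a
piece of $H^1(X)$. By \cite[4.4.3]{Deligne71}, its factors are the variations $\WW$
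attached to the simple factors $B$ of $A_{\bar K}$, and $h^{1,0}(\WW)=\dim B$. The number
$m(\WW)$ is the dimension of the closure of the image of the base in a moduli space of
polarized abelian varieties. This closure is defined over $\bar\Q$ and contains the
moduli point of $B$. Hence $m(\WW)\geq\td(B)$.
\end{example}

\subsection{The class on the base}

\begin{lem}\label{base}
Let $j\leq 2n-2$, and let $\xi\in H^{j+1}_\M(X,\Z(n))$ extend to a spread $\X\to S$.
There is a class $c(\xi)\in H^1(S_\C,\VV(n))$ with the following properties.

1) It is represented by a $\nabla$-closed algebraic form
$\delta\in\Gamma(S_\C,\Omega^1\otimes F^{n-1}\V)$.

2) Its image in $\ell$-adic cohomology is the restriction of a class
$c_\ell\in H^1(\pi_1(S),V_\ell(n))$ whose pull-back to $G_K$ is $\reg_{V,\ell}(\xi)$.

3) If $c(\xi)=0$ and $\VV$ has no monodromy invariants, then $\reg_{V,\ell}(\xi)=0$.
\end{lem}

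\begin{proof}
The cycle class of $\xi$ on $\X$ vanishes on the geometric fibers of $\pi$. The Leray
spectral sequences in singular and in $\ell$-adic cohomology therefore give classes in
$H^1$ of the base with coefficients in $R^j\pi_*$. Applying $\gamma$ we obtain $c(\xi)$
and $c_\ell$, and 2) holds by functoriality. Part 3) follows from 2) and the
inflation-restriction sequence
$$H^1\big(k_0,V_\ell(n)^{\pi_1(S_{\bar\Q})}\big)\to H^1(\pi_1(S),V_\ell(n))
\to H^1(\pi_1(S_{\bar\Q}),V_\ell(n)).$$

For 1), filter the algebraic de Rham complex of $\X_\C$ by the number of differentials
coming from the base. As $S$ is affine, the associated spectral sequence has
$E_1^{a,b}=\Gamma(S_\C,\Omega^a\otimes\mathcal H^b)$, where $\mathcal H^b$ is relative de
Rham cohomology. Its first differential is $\nabla$, and from $E_2$ on it is the Leray
spectral sequence \cite{KO}. For the subcomplex $\Omega^{\geq n}$ the $E_1$-terms are
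the subspaces $\Gamma(S_\C,\Omega^a\otimes F^{n-a}\mathcal H^b)$, by the degeneration of
the relative Hodge spectral sequence. Lift the class of $\xi$ to
$\mathbb H^{j+1}(\X_\C,\Omega^{\geq n})$. The image of the lift in $E_1^{0,j+1}$ is zero,
because the class vanishes on the fibers. So it is represented, modulo the second step
of the filtration, by a closed element of
$\Gamma(S_\C,\Omega^1\otimes F^{n-1}\mathcal H^j)$. We take for $\delta$ the image of
this element under $\gamma$.
\end{proof}

\section{Vanishing of regulators}

\subsection{A lemma of Ax--Schanuel type}
Let $(\V,\nabla)$ be an algebraic flat bundle on a smooth connected complex variety $Y$,
and let $\delta$ be a closed algebraic $1$-form with values in $\V$. Let $E$ be the space
of flat sections on the universal cover $\tilde Y$. For $\tilde y\in\tilde Y$ above $y$,
we denote by $\tau_{\tilde y}:E\to\V_y$ the evaluation map. Choose a holomorphic map
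$\nu:\tilde Y\to E$ with $d\nu=\tau^{-1}\delta$. There is a homomorphism
$\alpha:\pi_1(Y)\to\Aff(E)$ to the affine group, with linear part the monodromy
$\alpha_0$, such that
$$\nu(\sigma\tilde y)=\alpha(\sigma)\nu(\tilde y),\qquad
\tau_{\sigma\tilde y}=\tau_{\tilde y}\,\alpha_0(\sigma)^{-1}.$$
The translation part of $\alpha$ is a cocycle representing the class of $\delta$, up to
sign. Adding a constant to $\nu$ conjugates $\alpha$ by a translation, and so changes
this cocycle by a coboundary.

\begin{lem}\label{ax}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure of the image of $\alpha$.
Assume that $\delta$ pulls back to zero on a connected, locally closed complex
submanifold $L\subseteq Y$ which is Zariski dense. Then there is a point $\tilde y$ such
that every translation in $[\mathfrak g,\mathfrak g]$ lies in
$\tau_{\tilde y}^{-1}\delta(T_yY)$.
\end{lem}

\begin{proof}
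Every non-empty open subset of $L$ is Zariski dense, so we may assume that $L$ is simply
connected, and lift it to $\tilde Y$. The statement does not depend on the choice of
$\nu$, and we normalize $\nu$ to be zero on $L$.

Let $P$ be the variety of pairs $(y,\phi)$, where $y\in Y$ and $\phi:\V_y\to E$ is a
linear isomorphism. On $\tilde P=P\times_Y\tilde Y$ define a holomorphic map $\Phi$ to
$\Aff(E)$ by
$$\Phi(\tilde y,\phi)(x)=\phi\,\tau_{\tilde y}\big(x-\nu(\tilde y)\big).$$
We have
\begin{equation}\label{equiv}
\Phi(\sigma\tilde y,\phi)=\Phi(\tilde y,\phi)\,\alpha(\sigma)^{-1},
\end{equation}
so the form $\omega=d\Phi\,\Phi^{-1}$ descends to $P$. Its linear part is
$(\nabla\phi)\phi^{-1}$ and its translation part is $-\phi\circ\delta$. In particular,
$\omega$ is algebraic.

Let $\hat L=\{(y,\tau_y^{-1})\mid y\in L\}\subseteq P$. By construction $\Phi=1$ on its
given lift to $\tilde P$. The Zariski closure of $\hat L$ is irreducible and dominates
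$Y$. Let $Z$ be a smooth dense open subset of this closure on which the spaces
$\mathfrak h_z=\omega(T_zZ)$ have constant dimension, and pick $z_0\in\hat L\cap Z$, with
lift $\tilde z_0\in\tilde P$. By the constant rank theorem, near $z_0$ the map $\Phi|_Z$
is a submersion onto a submanifold $Q\subseteq\Aff(E)$ containing $1$. Thus
$\mathfrak h_z=T_1Q$ for all $z\in\hat L$ close to $z_0$. These points are Zariski dense
in $Z$, and $z\mapsto\mathfrak h_z$ is a morphism to a Grassmannian. It follows that
$\mathfrak h_z=\mathfrak h$ is independent of $z\in Z$. The Maurer--Cartan equation
$d\omega(u,v)=[\omega(u),\omega(v)]$ now shows that $\mathfrak h$ is a Lie subalgebra.

Let $H\subseteq\Aff(E)$ be the corresponding connected Lie subgroup, which need not be
closed. Let $\tilde Z$ be the connected component of the preimage of $Z$ in $\tilde P$
which contains $\tilde z_0$. Since $\Phi(\tilde z_0)=1$ and $d\Phi\,\Phi^{-1}$ takes
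values in $\mathfrak h$ on $\tilde Z$, we have $\Phi(\tilde Z)\subseteq H$. The
stabilizer of $\tilde Z$ in $\pi_1(Y)$ is the image of $\pi_1(Z)$, which has finite
index, and by \eqref{equiv} it is mapped into $H$ by $\alpha$. Therefore $\mathfrak g$ is
contained in the Lie algebra $\bar{\mathfrak h}$ of the Zariski closure of $H$. By
Chevalley's theorem \cite[Cor.\ 7.9]{Borel},
$$[\mathfrak g,\mathfrak g]\subseteq[\bar{\mathfrak h},\bar{\mathfrak h}]
=[\mathfrak h,\mathfrak h]\subseteq\mathfrak h=\omega(T_{z_0}Z).$$
If $\tilde y$ is the image of $\tilde z_0$ in $\tilde Y$, then the translation part of
$\omega$ at $z_0$ is $-\tau_{\tilde y}^{-1}\delta$, and the lemma follows.
\end{proof}

\subsection{A bound for the number of moduli}

\begin{thm}\label{hodge}
Let $\VV$ be an irreducible variation of weight $w\leq-2$ on a smooth connected complex
variety $S$. Assume that some non-zero rational class $c\in H^1(S,\VV)$ is represented
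by a closed algebraic form $\delta\in\Gamma(S,\Omega^1\otimes F^{-1}\V)$. Then
$$m(\VV)\leq h:=\rk(F^{-1}\V/F^0\V).$$
\end{thm}

\begin{proof}
We first construct a foliation. Let $S'\to S$ be the total space of the vector bundle
$F^0\V$, with tautological section $s$, and put $\delta'=\delta+\nabla s$ on $S'$. This
is a closed algebraic form representing the pull-back of $c$, and it takes values in
$F^{-1}\V$ by Griffiths transversality. On the open set where its rank is maximal, its
kernel $\F$ is an algebraic foliation, the leaves being locally the fibers of a primitive
of $\delta'$. We have
$$\rk\F\geq\dim S'-\rk F^{-1}\V=\dim S-h.$$
On the tangent spaces to the fibers of $S'\to S$, the form $\delta'$ is the inclusion of
$F^0$ into $F^{-1}$. So $\F$ maps injectively to the tangent bundle of $S$. It therefore
suffices to show that the period map, pulled back to $S'$, is constant along $\F$.

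By a theorem of Bonnet \cite{Bonnet}, there is a dense open subset $S^\circ\subseteq S'$
and a dominant morphism $f:S^\circ\to T$ such that the fiber through a very general
point is the Zariski closure of the leaf through that point. In particular, $\F$ is
tangent to the fibers of $f$. After shrinking, we may assume that $f$ is smooth and is a
topologically locally trivial fibration with connected fibers
\cite[Cor.\ 5.1]{Verdier}. The group $\Pi=\pi_1(S^\circ)$ surjects onto $\pi_1(S)$. Hence
on $S^\circ$ the class $c$ is still non-zero and $\VV$ is still irreducible.

Let $V$ be a fiber of $\VV$. The fundamental groups of the fibers of $f$ all have the
same image $N$ in $\Pi$, which is a normal subgroup. Let $M$ be the identity component
of the Zariski closure of the image of $N$ in $GL(V)$. It is reductive by (H1) and is
normalized by $\Pi$. Thus $V^M$ defines a sub-local system of $\VV$ on $S^\circ$. By
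(H2), applied to finite covers of the fibers of $f$, it is a subvariation whose Hodge
filtration is locally constant along these fibers. If $V^M=V$, we are done. As $\VV$ is
irreducible, it remains to exclude the case
\begin{equation}\label{noinv}
V^M=0.
\end{equation}

Assume \eqref{noinv}. Since $c$ is rational, we can choose the primitive of $\delta'$ in
such a way that the affine monodromy $\alpha$ maps $\Pi$ into the rational affine group
$\Aff(V)$. Let $G$ be the identity component of the Zariski closure of $\alpha(N)$. It is
defined over $\Q$, is normalized by $\alpha(\Pi)$, and is an extension
$$0\to U\to G\to M\to 1,$$
where $U\subseteq V$ is a rational subspace stable under $\Pi$. As $M$ is connected and
reductive, \eqref{noinv} gives $[\mathfrak g,U]=U$ for the Lie algebra $\mathfrak g$ of
$G$. We apply Lemma \ref{ax} to the restriction of $\delta'$ to a fiber $Y$ of $f$ which
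contains a Zariski dense leaf. We find a point $y\in Y$ at which
$$U\otimes\C\subseteq\delta'(T_yY)\subseteq F^{-1}_y.$$
Because $U$ is rational, it is then contained in $F^{-1}_y\cap\overline{F^{-1}_y}$.

If $w\leq-3$, this intersection is zero. If $w=-2$, then $U$ consists of classes of type
$(-1,-1)$ at $y$, so the polarization is definite on $U$. The group $\Pi$ preserves this
form and a lattice in $U$, hence acts on $U$ through a finite group, and
$U\subseteq V^M=0$. In both cases $U=0$.

Thus $G\simeq M$ is reductive, and so it has a fixed point in the affine space $V$. This
fixed point is unique by \eqref{noinv}. Since $\alpha(\Pi)$ normalizes $G$, it fixes the
same point. This means that the cocycle defining $c$ is a coboundary, a contradiction.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{vanishing}
Let $j\leq 2n-2$, and let $V$ be a piece of $H^j(X)$ such that
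$m(\WW)>h^{n-1,\,j-n+1}(\WW)$ for every factor $\WW$ of $V$. Then $\reg_{V,\ell}$
vanishes on $H^{j+1}_\M(X,\Z(n))$ for all primes $\ell$.
\end{thm}

\begin{proof}
Given $\xi$, choose a spread to which it extends, and a cover $S_1\to S_\C$ over which
$\VV$ is a direct sum of factors $\WW$. Each $\WW(n)$ has weight $j-2n\leq-2$, and the
rank of $F^{-1}/F^0$ on it is $h^{n-1,\,j-n+1}(\WW)$. By Lemma \ref{base} 1) and Theorem
\ref{hodge}, the component of $c(\xi)$ in $H^1(S_1,\WW(n))$ is zero. Pull-back to a
finite cover is injective with rational coefficients, so $c(\xi)=0$. Since $m(\WW)>0$
for all factors, (H2) shows that $\VV$ has no monodromy invariants. We conclude by Lemma
\ref{base} 3).
\end{proof}

\section{Torsion in the kernel of the reciprocity map}
From now on we use that $K$ is a $p$-adic field. The groups $H^a_\et(X,\Z_\ell(n))$ are
then finitely generated $\Z_\ell$-modules. We fix an ample divisor class $\eta$ on $X$.

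\subsection{Motivic cohomology in twist $d$}

\begin{thm}\label{torsion}
Let $1\leq i\leq d-1$, and let $V$ be a piece of $H^i(X)$ which is contained in the
primitive cohomology. Assume that $m(\WW)>h^{i,0}(\WW)$ for every factor $\WW$ of $V$.
Then for every prime $\ell$, the group $H^{2d-i}_\M(X,\Z(d))$ contains a subgroup
isomorphic to $(\Q_\ell/\Z_\ell)^{e_\ell}$, where $e_\ell=\dim H^1(K,V_\ell)$. We have
$e_p\geq[K:\Q_p]\dim V$.
\end{thm}

\begin{proof}
Put $j=2d-2-i$, and let $V'={}^t\gamma H^j(X)$ be the piece defined by the transpose of
$\gamma$. Poincar\'e duality gives $V'(d)\simeq V^\vee(1)$. By the Hodge--Riemann
relations, the map
$$\lambda={}^t\gamma\circ\eta^{d-1-i}:H^i(X)(i+1)\longrightarrow V'(d)$$
restricts to an isomorphism on $V(i+1)$. Hence the factors of $V'$ are Tate twists of
those of $V$, with $h^{d-1,\,j-d+1}$ corresponding to $h^{i,0}$. By Theorem
\ref{vanishing}, $\reg_{V',\ell}$ vanishes on $H^{j+1}_\M(X,\Z(d))$.

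Let $\Lambda=\Q_\ell/\Z_\ell$, and consider the coefficient sequence
\begin{equation}\label{coeff}
0\to H^{j+1}_\M(X,\Z(d))\otimes\Lambda\to H^{j+1}_\M(X,\Lambda(d))
\stackrel{\partial}{\to}H^{2d-i}_\M(X,\Z(d))\{\ell\}\to0.
\end{equation}
By the theorem of Rost and Voevodsky \cite{Voevodsky}, the motivic group
$H^{i+1}_\M(X,\Lambda(i+1))$ agrees with its \'etale counterpart. For
$E=H^{i+1}_\et(X,\Q_\ell(i+1))$ we can therefore form the composition
$$\theta:E\to H^{i+1}_\M(X,\Lambda(i+1))\xrightarrow{\eta^{d-1-i}}
H^{j+1}_\M(X,\Lambda(d))\stackrel{\partial}{\to}H^{2d-i}_\M(X,\Z(d))\{\ell\}.$$
The kernel of $\theta$ contains a lattice. So its image is isomorphic to
$\Lambda^{\dim E/E_0}$, where $E_0$ is the largest $\Q_\ell$-subspace of $\ker\theta$.

Let $R\subseteq H^{j+1}_\et(X,\Q_\ell(d))$ be the subspace spanned by the classes of
$H^{j+1}_\M(X,\Z(d))$. If $x\in E_0$, then \eqref{coeff} shows that the whole line
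through $\eta^{d-1-i}x$ lies in the sum of $R$ and the image of
$H^{j+1}_\et(X,\Z_\ell(d))$. This image is finitely generated, so $\eta^{d-1-i}x\in R$.

Now let $E^1\subseteq E$ be the subspace of classes vanishing on $X_{\bar K}$, and
consider
$$E^1\longrightarrow H^1(K,H^i(X)_\ell(i+1))\stackrel{\lambda}{\longrightarrow}
H^1(K,V'_\ell(d)).$$
The first map is surjective because $K$ has cohomological dimension $2$, and the second
because $\lambda$ is a split surjection of Galois modules. The composition kills
$E^1\cap E_0$, since $\eta^{d-1-i}E_0\subseteq R$ and $\reg_{V',\ell}=0$. Therefore
$$\dim E/E_0\geq\dim H^1(K,V_\ell^\vee(1))=e_\ell$$
by local duality. The bound for $e_p$ follows from Tate's Euler characteristic formula.
\end{proof}

\begin{example}
Let $X$ be a K3 surface of geometric Picard number $b$ such that $X_{\bar K}$ cannot be
defined over a field of transcendence degree at most one. Let $V\subset H^2(X)$ be the
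transcendental part. It has a single factor $\WW$, because $h^{2,0}=1$ and $V$ contains
no divisor classes, and $m(\WW)\geq2$ by the local Torelli theorem. Hence
$H^4_\M(X,\Z(3))$ contains $(\Q_p/\Z_p)^{(22-b)[K:\Q_p]}$.
\end{example}

\subsection{The group $SK_1(X)$}
Let $A$ be an abelian variety of dimension $g$ over $K$, and let $r$ be the dimension of
the maximal split torus in the special fiber of its N\'eron model. Then
\begin{equation}\label{dimension}
\dim H^1(K,H^1(A)_\ell)=
\begin{cases} r&\text{if }\ell\neq p,\\ r+2g[K:\Q_p]&\text{if }\ell=p.\end{cases}
\end{equation}
Indeed, $H^0(K,H^1(A)_\ell)$ is dual to the coinvariants of the rational Tate module
$V_\ell A$, and has dimension $r$ for all $\ell$ by \cite{Yoshida}. The group
$H^2(K,H^1(A)_\ell)$ is dual to the invariants of $V_\ell A(1)$. These vanish for
$\ell\neq p$ because the Frobenius weights lie in $\{-2,-3,-4\}$, and for $\ell=p$
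because $0$ is not a Hodge--Tate weight. So \eqref{dimension} follows from the Euler
characteristic formula.

\begin{cor}\label{sk1}
Let $A$ be a quotient of the Albanese variety of $X$ such that $\td(B)>\dim B$ for every
simple factor $B$ of $A_{\bar K}$. Then the kernel of $\rho$ contains a subgroup
isomorphic to $(\Q/\Z)^r\oplus(\Q_p/\Z_p)^{2g[K:\Q_p]}$. In particular, the torsion of
$\ker\rho$ is infinite as soon as one simple factor $B$ of the Albanese variety of
$X_{\bar K}$ satisfies $\td(B)>\dim B$.
\end{cor}

\begin{proof}
By Example \ref{weightone} we can apply Theorem \ref{torsion} with $i=1$ and $V=H^1(A)$.
In view of \eqref{dimension}, $SK_1(X)$ contains a subgroup of the stated form. It is
divisible, so it maps to zero in the profinite group $\pi_1^{ab}(X)$. For the last
statement, note that the condition $\td(B)>\dim B$ is invariant under isogeny and under
$G_K$. Hence the largest quotient of the Albanese variety of $X_{\bar K}$ all of whose
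simple factors satisfy it is defined over $K$.
\end{proof}

\section{Curves}
Let $X$ be a curve of genus $g$, so that $d=2$. We define $r$ as above for the Jacobian
of $X$, and write $e_\ell$ for the dimension \eqref{dimension}. By \cite{Saito}, the
group $D=\ker\rho$ is the maximal divisible subgroup of $SK_1(X)$. If $X$ has good or
strictly semi-stable reduction, it is also the kernel of
$SK_1(X)\to H^3_{ar}(X,\Z(2))$ by \cite[Thm.\ 6.1]{GM2}. The following lemma is well
known, see \cite{AS}.

\begin{lem}\label{corank}
The $\ell$-primary torsion of $D$ has corank $e_\ell-s_\ell$, where $s_\ell$ is the
dimension of the space spanned by $\reg_\ell H^2_\M(X,\Z(2))$. If $s_\ell=0$ for all
$\ell$, then
\begin{equation}\label{maximal}
\Tor SK_1(X)\simeq H^2_\et(X,\Q/\Z(2)),\qquad
\Tor D\simeq(\Q/\Z)^r\oplus(\Q_p/\Z_p)^{2g[K:\Q_p]}.
\end{equation}
\end{lem}

\begin{proof}
The groups $H^0(K,\Q_\ell(1))$ and $H^2(K,\Q_\ell(2))$ vanish, so
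$H^2_\et(X,\Q_\ell(2))$ is isomorphic to $H^1(K,H^1(X)_\ell(2))$, which has dimension
$e_\ell$ by duality. For $i=j=1$ the middle term of \eqref{coeff} is
$H^2_\et(X,\Q_\ell/\Z_\ell(2))$, a cofinitely generated group of corank $e_\ell$. The
image of the left term is divisible of corank $s_\ell$. The lemma follows because
$\Tor D$ is the maximal divisible subgroup of $\Tor SK_1(X)$.
\end{proof}

\begin{thm}\label{curves}
Let $g\geq2$. The isomorphisms \eqref{maximal} hold in each of the following cases.

1) Every simple factor $B$ of the Jacobian of $X_{\bar K}$ satisfies $\td(B)>\dim B$.

2) We have $\td(X)\geq2g-1$.
\end{thm}

\begin{proof}
By Theorem \ref{vanishing} and Lemma \ref{corank}, it suffices to show that
$m(\WW)>h^{1,0}(\WW)$ for every factor $\WW$ of $H^1(X)$. In case 1) this follows from
Example \ref{weightone}.

In case 2), let $C$ be the fiber of a spread at a general point of $S_1$, and let
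$T\subseteq H^1(C,T_C)$ be the image of the Kodaira--Spencer map. Its dimension is that
of the image of $S_1$ in the moduli space of curves, so $\dim T\geq\td(X)\geq2g-1$. Let
$W\subseteq H^0(C,\omega_C)$ be the $(1,0)$-part of $\WW$, of dimension $h>0$. The kernel
of the differential of the period map of $\WW$ on $T$ consists of the vectors
orthogonal to
$$W\cdot H^0(C,\omega_C)\subseteq H^0(C,\omega_C^{\otimes2}).$$
At a fixed point of $C$, the elements of $W$ have $h$ distinct orders of vanishing, and
those of $H^0(C,\omega_C)$ have $g$. Their products have at least $h+g-1$ distinct orders,
so the displayed subspace has dimension at least $h+g-1$. The kernel therefore has
dimension at most $2g-2-h$, and $m(\WW)\geq h+1$.
\end{proof}

\begin{example}
A hyperelliptic curve $y^2=f(x)$ of genus $g\geq2$ with algebraically independent
coefficients has $\td(X)=2g-1$. Thus \eqref{maximal} holds for all $f\in K[x]$ of degree
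$2g+2$ outside a set of Haar measure zero.
\end{example}

\begin{rem}\label{sharp}
The bound $2g-1$ cannot be lowered. Let $E$ be a Tate curve over $\Q_p$ with
transcendental $j$-invariant. Choose $2g-2$ points of $E(\Q_p)$ with sum zero, of which
$2g-3$ are algebraically independent over a finitely generated field of definition of
$E$. Let $X$ be a double cover of $E$ branched at these points. It has genus $g$, and
$\td(X)=2g-2$, because $X_{\bar K}$ determines $E_{\bar K}$ and the points up to finitely
many choices. The $p$-adic regulator of $E$ is non-zero by \cite{Asakura}, and $H^1(E)$
is a direct summand of $H^1(X)$. So $s_p>0$, and the formula for $\Tor D$ in
\eqref{maximal} fails by Lemma \ref{corank}.
\end{rem}

Finally, we show that a single transcendental parameter can already produce the largest
possible torsion. Here the vanishing comes from weights rather than from Theorem
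\ref{hodge}.

\begin{thm}\label{tdone}
For every $K$ and every $g\geq2$, there is a curve $X$ of genus $g$ over $K$ with good
reduction and $\td(X)=1$ for which \eqref{maximal} holds. In particular,
$\Tor D\simeq(\Q_p/\Z_p)^{2g[K:\Q_p]}$.
\end{thm}

\begin{proof}
Let $X_0$ be a curve of genus $g$ over $\Q$ with good reduction at $p$, embedded
tricanonically by means of a smooth model over $\Z_{(p)}$. In the Hilbert scheme, choose a
smooth connected slice $P$ over $\Q$ through the point $x_0=[X_0]$ which is \'etale over
the moduli stack of curves. The Torelli map from $P$ to the moduli space $A_g$ is
quasi-finite. By Zariski's main theorem, $P$ is a dense open subset of a projective
variety $\bar P$ which is finite over the Satake compactification of $A_g$. Let
$Z\subset\bar P$ be the preimage of the boundary. By stable reduction, the points in the
image of $Z$ correspond to products of Jacobians of total dimension less than $g$. Hence
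$\dim Z\leq3g-5$.

Choose $u\in T_{x_0}P=H^1(X_0,T_{X_0})$ such that multiplication by $u$ is an isomorphism
$H^0(X_0,\omega)\to H^1(X_0,\mathcal O)$. This is a Zariski open condition, and over $\C$
it is satisfied by a sum of Schiffer variations at $g$ general points, so $u$ can be
taken rational. There are $3g-4$ hypersurface sections of $\bar P$ of large degree,
defined over $\Q$, which pass through $x_0$, whose differentials there cut out the line
spanned by $u$, and which have no common point on $Z$. The component $\Gamma$ of their
intersection through $x_0$ is a complete curve. It is smooth at $x_0$ with tangent
direction $u$, and it maps to $A_g$.

Every $p$-adic neighborhood of $x_0$ in $\Gamma(K)$ is uncountable, and so contains a
point which is not algebraic over $\Q$. Let $X$ be the curve corresponding to such a
point. If the neighborhood is small, then $X$ has the same reduction as $X_0$. Since the
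moduli map of $P$ is quasi-finite, $\td(X)=1$.

Let $\xi\in H^2_\M(X,\Z(2))$ and $V=H^1(X)$. Choose a spread $\X\to S$ to which $\xi$
extends and which is pulled back along a dominant map $S\to\Gamma\cap P$. By the choice
of $u$, the differential of the period map at a general point of $\Gamma$ kills no
holomorphic $1$-form. So $\VV$ has no monodromy invariants, by (H2). In view of Lemmas
\ref{base} and \ref{corank}, it remains to prove that $c(\xi)=0$.

For this we may enlarge $k_0$ and replace $S$ by a finite \'etale cover, so we can assume
that the relative Jacobian has a level $3$ structure. The classifying map of $S$ to the
fine moduli space has image in a complete curve. By resolution of singularities in
characteristic zero, there is then a smooth projective compactification $\bar S$ of $S$
over which the Jacobian extends to an abelian scheme. Let $\Delta$ be the smooth locus of
the divisor $\bar S\setminus S$. We have the Gysin sequence
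$$0\to H^1_\et(\bar S_{\bar\Q},V_\ell(2))\to H^1_\et(S_{\bar\Q},V_\ell(2))
\to H^0_\et(\Delta_{\bar\Q},V_\ell(1)).$$
The left term is a subquotient of the cohomology $H^2(-,\Q_\ell(2))$ of the total space
of the abelian scheme, hence is pure of weight $-2$. The right term embeds into a sum of
stalks, hence is pure of weight $-1$. So the middle term has no non-zero invariants under
the Galois group of $k_0$. But the image of $c(\xi)$ is invariant by Lemma \ref{base} 2).
Hence $c(\xi)=0$.
\end{proof}

\end{document}
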